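\documentclass[leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\let\phi\varphi
\let\setminus\smallsetminus
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
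\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\IW}{{}^IW}
\newcommand{\KW}{{}^KW}
\newcommand{\Zsm}{Z^{\mathrm{sm}}}

\begin{document}

\title{Singular loci of closed zip strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CZ=(G,P,Q,\phi)$ be an algebraic zip datum in characteristic $p$ whose isogeny $\phi$ is a Frobenius. Pink, Wedhorn and Ziegler classified the orbits $G^w$ of the zip group on $G$ and determined which orbits $G^{w'}$ lie in the closure of $G^w$. We determine along which of these orbits the closure is smooth. The criterion holds for every reductive group, in every codimension and for every prime, and it does not depend on $p$. In particular it gives the singular loci of all closed Ekedahl--Oort strata.

We also show that the normal locus does depend on $p$, and we disprove a conjecture of Koskivirta and La Porta which compares the smooth and normal loci with their analogues in characteristic zero.
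\end{abstract}


\section{Introduction}

\subsection{Background}

In \cite{PWZ}, Pink, Wedhorn and Ziegler attach to an algebraic zip datum $\CZ=(G,P,Q,\phi)$ a stratification of the reductive group $G$ by smooth subvarieties $G^w$, and they describe the closure $\overline{G^w}$ as a set. When $\phi$ is a Frobenius, the strata are the orbits of the zip group $E_\CZ$. They classify $F$-zips with additional structure, and they pull back to the Ekedahl--Oort strata of Shimura varieties. The closures are usually singular. As the singular locus of $\overline{G^w}$ is a union of orbits, the next question after the closure relation is which orbits it contains.

Partial answers are known. Koskivirta \cite{Kos} described the normalization of $\overline{G^w}$ by means of the so-called canonical parabolic of $w$, extending work of Boxer \cite{Box} on Siegel modular varieties. Koskivirta, La Porta and Reppen \cite{KLR} gave a sufficient condition for an open union of strata in $\overline{G^w}$ to be normal and Cohen--Macaulay, and they characterized smoothness along strata of codimension one. They also found the smooth loci of all closed strata for Shimura varieties of simple type $B_n$, which generalizes results of Ogus and of van der Geer and Katsura on K3 surfaces. For odd $p$, Koskivirta and La Porta \cite{KL} turned the criterion in codimension one into an algorithm, deduced that its outcome is independent of $p$, and announced joint work with Reppen on unitary groups of signature $(n-2,2)$. They leave the determination of the smooth and normal loci in general as an open problem. For split groups they conjecture that both loci are the same as for the corresponding zip datum over $\mathbb{C}$ with $\phi=\mathrm{id}$ (\cite{KL}, Subsection 1.4).

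In this article we solve the problem for the smooth locus, and we show that both parts of the conjecture fail.

\subsection{Main results}\label{MainResults}

Let $k$ be an algebraically closed field of characteristic $p>0$. Consider a connected algebraic zip datum $\CZ=(G,P,Q,\phi)$ over $k$. Thus $G$ is a connected reductive group, $P=U\rtimes L$ and $Q=V\rtimes M$ are parabolic subgroups with Levi decompositions, and $\phi\colon L\to M$ is an isogeny. The zip group $E_\CZ$ consists of the pairs $(uh,v\phi(h))$ with $u\in U$, $v\in V$ and $h\in L$, and it acts on $G$ by left and right multiplication.

\begin{definition}
We call $\CZ$ a \emph{Frobenius zip datum} if $\phi$ is the composite of the relative Frobenius $L\to L^{(q)}$, for some power $q>1$ of $p$, with an isomorphism $L^{(q)}\cong M$.
\end{definition}

The zip data coming from $F$-zips and from Shimura varieties are of this kind. After conjugating $P$ and translating $G$ we may assume that $\CZ$ has a frame of the form $(B,T,1)$ in the sense of \cite{PWZ}, Section 3. This means that $B\subset P\cap Q$ is a Borel subgroup of $G$ with maximal torus $T\subset L\cap M$, and that $\phi(B\cap L)=B\cap M$ and $\phi(T)=T$. Let $W$ be the Weyl group, let $\Phi^+$ and $\Phi^-$ be the sets of positive and negative roots, and let $I$ and $J$ be the sets of simple roots of $L$ and $M$. The isogeny induces a bijection $\psi\colon I\to J$ and an isomorphism $\psi\colon W_I\to W_J$.

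Assume that $\CZ$ is a Frobenius zip datum. By \cite{PWZ}, Theorem 7.5, the orbits of $E_\CZ$ are the orbits $G^w$ of the representatives $\dot w$, where $w$ runs through the set $\IW$ of minimal coset representatives for $W_I\backslash W$. Moreover, $G^{w'}$ lies in $\overline{G^w}$ if and only if $yw'\psi(y)^{-1}\leq w$ in the Bruhat order for some $y\in W_I$, in which case one writes $w'\preccurlyeq w$. It turns out that smoothness is governed by the position of these elements $y$ relative to the following subset.

\begin{definition}\label{DefK}
For $w\in\IW$ we let $I(w)$ denote the largest subset $K\subset I$ with $w\psi(K)\subset K\cup\Phi^-$.
\end{definition}

It exists because the condition is preserved under unions. Explicitly, a root $\delta\in I$ belongs to $I(w)$ unless repeated application of $w\psi$ carries it out of $I$ to a positive root. Let $\Sigma_w:=\overline{P\dot wB}$ be the preimage in $G$ of the Schubert variety of $w$ in $P\backslash G$. Our main result is (Theorem \ref{thm:main}):

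\begin{theorem}\label{1Main}
Let $\CZ$ be a Frobenius zip datum, and let $w,w'\in\IW$ with $w'\preccurlyeq w$. Then $\overline{G^w}$ is smooth along $G^{w'}$ if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] Every $y\in W_I$ with $yw'\psi(y)^{-1}\leq w$ lies in $W_{I(w)}$.
\item[(b)] There is no $\delta\in I\setminus I(w)$ with $s_\delta w'\leq w$.
\item[(c)] The Schubert variety $\Sigma_w$ is smooth at $\dot w'$.
\end{itemize}
\end{theorem}

Condition (a) implies that $w'\leq w$, so that (c) makes sense. Condition (c) is a classical one, decided by Kumar's criterion (\cite{Kum}, \cite{Bri}). It follows that the singular locus of $\overline{G^w}$ depends neither on $p$ nor on $q$ (Corollary \ref{cor:indep}). The first two conditions also have a meaning at singular points (Theorem \ref{thm:local}):

\begin{theorem}\label{1Local}
If (a) and (b) hold, then $\dot w'$ has isomorphic Zariski open neighborhoods in $\overline{G^w}$ and in $\Sigma_w$. In particular $\overline{G^w}$ is then normal and Cohen--Macaulay along $G^{w'}$.
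\end{theorem}

Both theorems rest on a proper birational morphism $\pi\colon\tilde Z\to\overline{G^w}$, where $\tilde Z$ is a bundle of Schubert varieties over the flag variety of $L$ of type $I(w)$. Such partial flag spaces were introduced by Goldring and Koskivirta \cite{GK}, following Ekedahl and van der Geer \cite{EG}. The articles \cite{Kos}, \cite{KLR} and \cite{KL} work with the canonical type, which is the largest $K\subset I$ with $w\psi(K)=K$. Theorem \ref{1Local} is close in spirit to Theorem A of \cite{KLR}, which is proved with that type. However, the canonical model can have nontrivial fibers over smooth points, even when $\overline{G^w}=G$. For the larger type $I(w)$ this never happens, and this is the main step (Theorem \ref{thm:key}):

\begin{theorem}\label{1Key}
The morphism $\pi$ is an isomorphism over the smooth locus of $\overline{G^w}$.
\end{theorem}

If it were not, it would be ramified along a divisor. We study the order of vanishing of certain differential forms along a curve transversal to that divisor. Ramification forces this order to be at least $2$. On the other hand, we construct the forms by a recursion in which each step adds at most $2$ to the order and then divides it by $q$, so that the order never exceeds $1$.

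One would like to have a similar criterion for the normal locus. We do not determine that locus, but we show that it cannot be described in terms of $W$, $I$ and $\psi$ alone. We also show that Theorem \ref{1Main} does not extend to arbitrary isogenies (Propositions \ref{prop:GL4} and \ref{prop:GL6}):

\begin{theorem}\label{1Examples}
Consider the zip datum of the split group $\GL_{2n}$ with Levi subgroup $\GL_n\times\GL_n$ and opposite parabolics, where $\phi$ is the $p$-th power Frobenius.
\begin{itemize}
\item[(a)] For $n=2$ and $w=s_2s_3$, the variety $\overline{G^w}$ is normal if and only if $p=2$.
\item[(b)] For $n=3$, $w=s_3s_4s_5$ and $w'=s_3s_2$, the variety $\overline{G^w}$ is not normal along $G^{w'}$ for any $p$. Its analogue over $\mathbb{C}$ with $\phi=\mathrm{id}$ is smooth along $G^{w'}$.
\end{itemize}
\end{theorem}

Part (b) disproves the conjecture from \cite{KL}, both for the smooth and for the normal locus.

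\subsection{Applications}

Theorem \ref{1Main} carries over to the induced stratification of any scheme with a smooth morphism to the stack $[E_\CZ\backslash G]$. The main example is the special fiber of a Shimura variety with good reduction; see \cite{Zha} for Hodge type and the introduction of \cite{KLR} for abelian type. Thus we obtain the singular locus of the closure of every Ekedahl--Oort stratum. The examples in Theorem \ref{1Examples} belong to unitary Shimura varieties of signature $(2,2)$ and $(3,3)$ at split primes.

Suppose next that $\phi$ is the restriction of a Frobenius endomorphism of $G$ with $\phi(P)=Q$. Then the Lang map induces a smooth morphism $G/P\to[E_\CZ\backslash G]$, whose strata are the fine Deligne--Lusztig varieties. We therefore also obtain the singular loci of their closures. For those which occur in basic loci of Coxeter type, smoothness was studied by G\"ortz, He and Nie (\cite{GH}, \cite{GHN}), likewise by comparison with Schubert varieties in partial flag varieties.

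\subsection{Contents of the paper}

Section \ref{Prelim} fixes notation and recalls the results that we use. In Section \ref{Model} we construct $\pi$ and study its fibers and its differential. Section \ref{Local} identifies the locus over which $\pi$ is an isomorphism and contains the proof of Theorem \ref{1Local}. Theorem \ref{1Key} is proved in Section \ref{Ram}, and Theorem \ref{1Main} is deduced in Section \ref{Smooth}. The examples are computed in Section \ref{Examples}.


\section{Preliminaries}\label{Prelim}

\subsection{Birational morphisms}

\begin{lemma}\label{lem:birat}
Let $f\colon X\to X'$ be a proper surjective morphism of irreducible varieties, and let $x'\in X'$.
\begin{itemize}
\item[(a)] If $f^{-1}(x')$ is a single point at which $f$ is unramified, then $f$ is an isomorphism over a neighborhood of $x'$.
\item[(b)] The same conclusion holds if $f$ is birational, $X'$ is normal at $x'$, and $f^{-1}(x')$ has an isolated point.
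\item[(c)] If $f$ is birational and $X'$ is smooth, then $f$ is either an isomorphism or ramified at all points of some prime divisor of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the morphism is finite over a neighborhood of $x'$, hence a closed immersion near $x'$ by Nakayama's lemma, and $X'$ is reduced. Part (b) is Zariski's main theorem. In (c) the locus where $f$ is not a local isomorphism has pure codimension one by van der Waerden's purity theorem (\cite{EGA}, 21.12.12), and by (b) it is the ramification locus.
\end{proof}

\subsection{Roots and Schubert varieties}

Let $\Delta\subset\Phi$ be the set of simple roots. For $K\subset\Delta$ we write $P_K\supset B$ for the standard parabolic of type $K$, and $L_K\supset T$, $\Phi_K$, $W_K$ for its Levi subgroup, root system and Weyl group. An element $w$ lies in $\KW$ if and only if $w^{-1}\Phi_K^+\subset\Phi^+$, and then $\ell(yw)=\ell(y)+\ell(w)$ for all $y\in W_K$. Lie algebras are denoted by gothic letters. For each root $\alpha$ we fix a root vector $e_\alpha$ and let $U_\alpha$ be the root group. If $\alpha$ is simple, the line spanned by $e_{-\alpha}$ in $\fg/\fb$ is $B$-stable.

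\begin{lemma}\label{lem:roots}
Let $\alpha\in\Delta$.
\begin{itemize}
\item[(a)] If $w\in\IW$ and $w\alpha\in\Phi_I$, then $w\alpha\in I$.
\item[(b)] If $\gamma\in\Phi^+\setminus\Delta$ and $\alpha+i\gamma\in\Phi$, then $i\leq2$. In particular $-\langle\alpha,\gamma^\vee\rangle\leq2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the root $w\alpha$ is positive. If it is a sum of $n$ elements of $I$, then $\alpha$ is a sum of $n$ positive roots, so $n=1$. In (b) suppose that $i\geq3$. Root strings with four elements occur only in type $G_2$, where all roots have height at most $5$. But $\alpha+i\gamma$ has height at least $7$. For the last assertion consider the root $s_\gamma\alpha$.
\end{proof}

Set $X_w:=\overline{B\dot wB}$. For $w\in\KW$ the closure of $P_K\dot wB$ is $P_KX_w=L_KX_w$. It has dimension $\dim P_K+\ell(w)$ and is the disjoint union of the $P_K\dot uB$ for all $u\in\KW$ with $u\leq w$. Being the preimage of a Schubert variety in $P_K\backslash G$, it is normal and Cohen--Macaulay (\cite{BK}, Chapter 3).

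\subsection{Zip strata}

For $h\in L$ and $g\in G$ we write $h*g:=hg\phi(h)^{-1}$. Each double coset $B\dot wB$ is stable under $U\times V$, so the union of the $E_\CZ$-orbits of its elements is $L*B\dot wB$. Thus Theorems 5.10, 5.11, 5.14 and Lemma 2.3 of \cite{PWZ} say the following, for any isogeny $\phi$ and in any characteristic.

\begin{theorem}[Pink--Wedhorn--Ziegler]\label{thm:PWZ}
The sets $G^w=L*B\dot wB$ for $w\in\IW$ form a disjoint decomposition of $G$ into smooth locally closed subvarieties. We have $\dim G^w=\dim P+\ell(w)$ and $\overline{G^w}=L*X_w$.
\end{theorem}

For $K\subset I$ this also applies to the zip datum $\CZ_K:=(G,P_K,P_{\psi(K)},\phi|_{L_K})$, which again has the frame $(B,T,1)$. Its strata are the sets $L_K*B\dot uB$ for $u\in\KW$.


\section{A birational model}\label{Model}

From here through Section \ref{Smooth} we fix a Frobenius zip datum $\CZ$ and an element $w\in\IW$. We abbreviate
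$$K:=I(w),\qquad Z:=\overline{G^w},\qquad \Sigma:=\Sigma_w,\qquad Y:=P_KX_w.$$

\begin{lemma}\label{lem:chain}
For any $\delta_0\in I\setminus K$ there exist $n\geq0$ and $\delta_1,\ldots,\delta_n\in I\setminus K$ such that $w\psi(\delta_i)=\delta_{i+1}$ for $0\leq i<n$ and $w\psi(\delta_n)\in\Phi^+\setminus\Phi_I$.
\end{lemma}

\begin{proof}
Apply $w\psi$ repeatedly to $\delta_0$ as long as the result lies in $I\setminus K$. If this went on forever, or ended in $K\cup\Phi^-$, we could enlarge $K$ by the roots encountered in $I\setminus K$, contrary to its maximality. Hence it ends in $\Phi^+\setminus I$, and by Lemma \ref{lem:roots}~(a) even in $\Phi^+\setminus\Phi_I$.
\end{proof}

\begin{lemma}\label{lem:Y}
The variety $Y$ is stable under left multiplication by $P_K$ and right multiplication by $P_{\psi(K)}$. Moreover $Y=L_K*X_w$ and $Z=L*Y$ and $\Sigma=LY$.
\end{lemma}

\begin{proof}
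Take $\alpha\in\psi(K)$. If $w\alpha<0$, then $X_wP_{\{\alpha\}}=X_w$. Otherwise $\delta:=w\alpha\in K$, and $X_wP_{\{\alpha\}}=X_{ws_\alpha}=X_{s_\delta w}\subset Y$. This proves the first assertion, and it follows that $L_K*X_w\subset Y$. By Theorem \ref{thm:PWZ} for $\CZ_K$ the left hand side is closed and has the same dimension as the irreducible variety $Y$, so the two are equal. The last two equations now follow from $Z=L*X_w$ and $\Sigma=LX_w$.
\end{proof}

\begin{construction}
Let $P':=L\cap P_K$, and let $N$ be the unipotent radical of the opposite parabolic of $L$, so that $\fp=\fn\oplus\fp_K$. By Lemma \ref{lem:Y} we can define closed subvarieties of $L/P'\times G$ by
$$\tilde Z:=\{(hP',z)\mid h^{-1}*z\in Y\}\qquad\text{and}\qquad\tilde\Sigma:=\{(hP',z)\mid h^{-1}z\in Y\}.$$
The second projections are proper surjective morphisms $\pi\colon\tilde Z\to Z$ and $\rho\colon\tilde\Sigma\to\Sigma$. They are equivariant under $L$, which acts on $G$ by $*$ in the first case and by left multiplication in the second. Over the open subset $N\subset L/P'$ both varieties are isomorphic to $N\times Y$, and in this chart
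$$\pi(h,x)=hx\phi(h)^{-1}\qquad\text{and}\qquad\rho(h,x)=hx.$$
The translates of this chart under $L$ form a covering. Thus $\tilde Z$ and $\tilde\Sigma$ are irreducible and normal.
\end{construction}

Since $d\phi=0$, the morphisms $\pi$ and $\rho$ have the same differential at any point $(1,x)$ of the chart, namely
\begin{equation}\label{eq:diff}
\fn\oplus T_xY\longrightarrow T_xG,\qquad(\xi,\zeta)\longmapsto\xi x+\zeta.
\end{equation}
Let $Y^\circ\subset Y$ be the open set of points $x$ for which it is injective. The condition is equivalent to $\fp x\cap T_xY=\fp_Kx$, so $Y^\circ$ is stable under $P_K\times P_{\psi(K)}$. By equivariance, $\pi$ is unramified at $(hP',z)$ if and only if $h^{-1}*z\in Y^\circ$.

\begin{lemma}\label{lem:fibers}
Let $u\in\IW$.
\begin{itemize}
\item[(a)] We have $\pi^{-1}(\dot u)\subset\{(P',\dot u)\}$ if and only if every $y\in W_I$ with $yu\psi(y)^{-1}\leq w$ lies in $W_K$.
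\item[(b)] If there is no $\delta\in I\setminus K$ with $s_\delta u\leq w$, then $\rho^{-1}(\dot u)\subset\{(P',\dot u)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $yu\psi(y)^{-1}\leq w$, then $\dot y*\dot u\in X_w$, and so $(\dot y^{-1}P',\dot u)\in\tilde Z$. This proves the ``only if'' part of (a).

Conversely consider a point $(hP',\dot u)\in\tilde Z$. As $Y=L_K*X_w$, we may choose $h$ such that $h^{-1}*\dot u\in X_w$. Write $h^{-1}=b'\dot yb$ with $y\in W_I$ and $b,b'\in B\cap L$. Since $u\in\IW$, we have $b\dot u\phi(b)^{-1}=\dot ub''$ for some $b''\in B$. Therefore $X_w$ contains $\dot y\dot ub''\phi(\dot y)^{-1}$. Being stable under $T\times T$, it also contains $\dot y\dot u(tb''t^{-1})\phi(\dot y)^{-1}$ for all $t\in T$. The closure of the set of these $tb''t^{-1}$ meets $T$, and hence $yu\psi(y)^{-1}\leq w$. If this forces $y\in W_K$, then $h\in P'$, which finishes (a).

For a point $(hP',\dot u)\in\tilde\Sigma$ the same argument, with $Y=L_KX_w$ and without the factors involving $\phi$, shows that we may assume $h^{-1}\in B\dot yB$ for some $y\in W_I$ with $yu\leq w$. If $y\notin W_K$, then $s_\delta\leq y$ for some $\delta\in I\setminus K$, and so $s_\delta u\leq yu\leq w$. This proves (b).
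\end{proof}

\begin{proposition}\label{prop:birational}
The morphisms $\pi$ and $\rho$ are birational.
\end{proposition}

\begin{proof}
We verify the assumptions of Lemma \ref{lem:birat}~(a) over the point $\dot w$. The tangent space of $Y$ at $\dot w$ is $\fp_K\dot w+\dot w\fb$. No root of $\fn$ is a root of $\fp_K$ or lies in $w\Phi^+$, so $\dot w\in Y^\circ$. As $s_\delta w>w$ for all $\delta\in I$, Lemma \ref{lem:fibers}~(b) shows that $\rho^{-1}(\dot w)$ is a single point.

For $\pi$ consider $y\in W_I$ with $yw\psi(y)^{-1}\leq w$. The left hand side has length at least $\ell(yw)-\ell(y)=\ell(w)$, hence $y=w\psi(y)w^{-1}$. Let $I_0\subset I$ be minimal with $y\in W_{I_0}$, and set $J_0:=\psi(I_0)$. By \cite{PWZ}, Proposition 2.8, we have $w=w_1w_2$ with $w_1$ minimal in $W_{I_0}wW_{J_0}$ and $w_2\in W_{J_0}$. Then $y$ lies in $W_{I_0}\cap w_1W_{J_0}w_1^{-1}$, which equals $W_{I_0\cap w_1J_0}$ by Kilmoyer's theorem (\cite{PWZ}, Proposition 2.6). The minimality of $I_0$ implies that $w_1J_0=I_0$. Thus $w\in W_{I_0}w_1$, and so $w=w_1$. This shows that $w\psi(I_0)=I_0$, whence $I_0\subset K$ and $y\in W_K$. By Lemma \ref{lem:fibers}~(a) the fiber $\pi^{-1}(\dot w)$ is a single point.
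\end{proof}

\begin{lemma}\label{lem:unram}
Let $u\in\KW$ with $u\leq w$. Then $\dot u\in Y^\circ$ if and only if there is no $\delta\in I\setminus K$ with $s_\delta u\leq w$. In that case $u\in\IW$, and $\rho$ is an isomorphism over a neighborhood of $\dot u$.
\end{lemma}

\begin{proof}
If $s_\delta u\leq w$ for some $\delta\in I\setminus K$, then $U_{-\delta}\dot u\subset B\dot uB\cup B\dot s_\delta\dot uB\subset Y$. Thus $e_{-\delta}\dot u$ is tangent to $Y$, and $\dot u\notin Y^\circ$. If there is no such $\delta$, then $s_\delta u>u$ for all $\delta\in I$, that is, $u\in\IW$. By Lemma \ref{lem:fibers}~(b) the fiber $\rho^{-1}(\dot u)$ is a single point. Since $\rho$ is birational and $\Sigma$ is normal, Lemma \ref{lem:birat}~(b) shows that $\rho$ is an isomorphism over a neighborhood of $\dot u$. In particular $\dot u\in Y^\circ$.
\end{proof}


\section{Comparison with Schubert varieties}\label{Local}

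\begin{theorem}\label{thm:local}
For $w'\in\IW$ with $w'\preccurlyeq w$ the following are equivalent:
\begin{itemize}
\item[(i)] The morphism $\pi$ is an isomorphism over a neighborhood of $\dot w'$.
\item[(ii)] Conditions (a) and (b) of Theorem \ref{1Main} hold.
\end{itemize}
In that case $w'\leq w$, and $\dot w'$ has isomorphic open neighborhoods in $Z$ and in $\Sigma$.
\end{theorem}

\begin{proof}
Assume (ii). The fiber $\pi^{-1}(\dot w')$ is non-empty, so by (a) and Lemma \ref{lem:fibers} it consists of the point $(P',\dot w')$. In particular $\dot w'\in Y$, and hence $w'\leq w$. By (b) and Lemma \ref{lem:unram} we have $\dot w'\in Y^\circ$, and $\rho$ is an isomorphism over a neighborhood of $\dot w'$. Lemma \ref{lem:birat}~(a) now gives (i). Furthermore both $(Z,\dot w')$ and $(\Sigma,\dot w')$ are locally isomorphic to $(N\times Y,(1,\dot w'))$, which proves the last assertion.

Assume (i), and let $(hP',\dot w')$ be the unique point over $\dot w'$. Then $x:=h^{-1}*\dot w'$ lies in $Y^\circ$. By Theorem \ref{thm:PWZ} for $\CZ_K$ we may change $h$ by an element of $L_K$ so that $x\in B\dot uB$ for some $u\in\KW$. Then $\dot u\in Y^\circ$ and $u\leq w$, so Lemma \ref{lem:unram} implies that $u\in\IW$. Therefore $x\in G^u\cap G^{w'}$, and so $u=w'$. Thus $\dot w'\in Y^\circ$, which gives (b) by Lemma \ref{lem:unram}. Finally $(P',\dot w')$ lies in $\tilde Z$, hence it is the only point over $\dot w'$, and (a) follows from Lemma \ref{lem:fibers}.
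\end{proof}


\section{Ramification over the smooth locus}\label{Ram}

Let $\Zsm$ denote the smooth locus of $Z$.

\begin{theorem}\label{thm:key}
The morphism $\pi$ is an isomorphism over $\Zsm$.
\end{theorem}

Throughout this section we assume that the theorem is false, and we derive a contradiction.

\subsection{A transversal curve}

\begin{lemma}\label{lem:setup}
There exist $v\in W$, $\gamma\in\Phi^+$, $\delta_0\in I\setminus K$ and $b\in B$ with the following properties:
\begin{itemize}
\item[(a)] We have $w=vs_\gamma$ and $v\gamma>0$ and $v^{-1}\delta_0<0$.
\item[(b)] The root $\gamma$ is not simple.
\item[(c)] The element $z_0:=\dot vb$ is a smooth point of both $Z$ and $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:birat}~(c) the ramification locus of $\pi$ contains a prime divisor which meets $\pi^{-1}(\Zsm)$. Since $\Zsm$ is stable under $L$, this means that $Y\setminus Y^\circ$ has an irreducible component $D$ of codimension one in $Y$ which meets $\Zsm$. This component is stable under $P_K\times P_{\psi(K)}$. In particular it is the closure of $P_K\dot vB$ for some $v\in\KW$ with $v<w$ and $\ell(v)=\ell(w)-1$. Hence $w=vs_\gamma$ for a positive root $\gamma$ with $v\gamma>0$.

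By Lemma \ref{lem:unram} there exists $\delta_0\in I\setminus K$ with $s_{\delta_0}v\leq w$. Equality is impossible because $w\in\IW$, so $s_{\delta_0}v<v$, which completes (a). If $\gamma$ were simple, we would get $\ell(s_{\delta_0}w)\leq\ell(s_{\delta_0}v)+1<\ell(w)$, again contradicting $w\in\IW$. This proves (b).

The subset $L_K*B\dot vB$ of $D$ has the same dimension as $D$ by Theorem \ref{thm:PWZ} for $\CZ_K$, so it meets $\Zsm$. Each of its points lies in the $E_\CZ$-orbit of a point of $\dot vB$. Thus $\dot vb\in\Zsm$ for some $b\in B$. Finally, the normal variety $Y$ is smooth along the orbit $P_K\dot vB$ of codimension one.
\end{proof}

Fix these data, and let $u_{\pm\gamma}$ be the parametrizations of $U_{\pm\gamma}$ given by a homomorphism $\SL_2\to G$ attached to $\gamma$. We consider the curve
$$x(t):=\dot v\,u_{-\gamma}(t)\,b,\qquad x(0)=z_0.$$
For $t\neq0$ a calculation in $\SL_2$ gives $u_{-\gamma}(t)=u_\gamma(t^{-1})\,n_\gamma\,\gamma^\vee(t)\,u_\gamma(t^{-1})$ with a fixed representative $n_\gamma$ of $s_\gamma$. Hence, for the representative $n_w:=\dot vn_\gamma$ of $w$, we have
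\begin{equation}\label{eq:curve}
x(t)=b_1(t)\,n_w\,b_2(t)\qquad\text{with}\quad b_1(t)\in U_{v\gamma},\quad b_2(t)=\gamma^\vee(t)\,u_\gamma(t^{-1})\,b.
\end{equation}
In particular $x(t)\in B\dot wB$ for $t\neq0$. Thus the whole curve lies in the smooth loci of both $Y$ and $Z$.

Let $R:=\CO_{Z,z_0}$. This is a regular local ring, whose field of fractions we call $F$. For $f\in R$ let $\ord(f)\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ be the order of vanishing of $f(x(t))$ at $t=0$.

\subsection{Differential forms}

We identify $T_zG=z\fg$ with $\fg$. Then we have an exact sequence of free $R$-modules
$$0\longrightarrow\CN\longrightarrow\fg^*\otimes R\longrightarrow\Omega_{R/k}\longrightarrow0,$$
where $\CN$ is the conormal module. Since $\pi\colon N\times Y\to Z$ is birational, the first projection defines a point $h\in N(F)$. Using it we set
\begin{align*}
\CM&:=\bigl\{\mu\in\fl^*\otimes R\bigm|\langle\mu,\Ad(h)\xi\rangle=0\text{ for all }\xi\in\fp'\bigr\},\\
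\CH&:=\bigl\{\eta\in\fg^*\otimes R\bigm|\langle\eta,\Ad(\phi(h))\xi\rangle=0\text{ for all }\xi\in\fp_{\psi(K)}\bigr\}.
\end{align*}
Let $\vartheta$ be the right invariant Maurer--Cartan form of $N$, viewed as a $1$-form on $N\times Y$ with values in $\fn\subset\fl$. Any $\mu\in\CM$ determines a rational $1$-form $\omega_\mu$ on $Z$ by
\begin{equation}\label{eq:omega}
\pi^*\omega_\mu=\langle\pi^*\mu,\vartheta\rangle.
\end{equation}

\begin{lemma}\label{lem:forms}
Let $\mu\in\CM$.
\begin{itemize}
\item[(a)] The form $\omega_\mu$ lies in $\Omega_{R/k}$.
\item[(b)] Every lift of $\omega_\mu$ to $\fg^*\otimes R$ lies in $\CH$. In particular $\CN\subset\CH$.
\end{itemize}
\end{lemma}

\begin{proof}
As $L/P'$ is projective, the rational map $\tau:=hP'$ from $\Spec R$ to $L/P'$ is defined on an open subset $O$ containing all points of codimension one. The cotangent bundle of $L/P'$ is the subbundle of the trivial bundle $\fl^*$ whose fiber at $h'P'$ is the annihilator of $\Ad(h')\fp'$. Thus $\mu$ is a section of $\tau^*\Omega_{L/P'}$ at the generic point, and hence on all of $O$. Its image under $\tau^*\Omega_{L/P'}\to\Omega_O$ is $\omega_\mu$. So $\omega_\mu$ is regular in codimension one. Since $\Omega_{R/k}$ is free and $R$ is normal, (a) follows.

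For $\xi\in\fp_{\psi(K)}$, Lemma \ref{lem:Y} shows that $(0,x\xi)$ is a vector field on $N\times Y$. It is annihilated by $\vartheta$, and $d\pi$ maps it to $z\Ad(\phi(h))\xi$, where $z=\pi(h,x)$. This proves (b), the last assertion being the case $\mu=0$.
\end{proof}

By (a), the equation \eqref{eq:omega} is an equality of regular forms near the smooth point $(1,z_0)$ of $N\times Y$. For $\delta\in I$ and $\alpha\in\Delta$ we now define
$$a(\delta):=\min_{\mu\in\CM}\ord\langle\mu,e_{-\delta}\rangle\qquad\text{and}\qquad c(\alpha):=\min_{\eta\in\CH}\ord\langle\eta,e_{-\alpha}\rangle.$$

\begin{lemma}\label{lem:lower}
We have $a(\delta_0)\geq2$.
\end{lemma}

\begin{proof}
Since $v^{-1}\delta_0>0$ fails, the vector $e_{-\delta_0}z_0$ lies in $z_0\fb\subset T_{z_0}Y$. Thus we have two tangent vectors
$$\partial:=(e_{-\delta_0},-e_{-\delta_0}z_0)\qquad\text{and}\qquad\partial':=(0,x'(0))$$
of $N\times Y$ at $(1,z_0)$, and $d\pi(\partial)=0$ by \eqref{eq:diff}. Take $\mu\in\CM$. Evaluating \eqref{eq:omega} on $\partial$ gives $\langle\mu(z_0),e_{-\delta_0}\rangle=0$. The exterior derivative of \eqref{eq:omega} is
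$$\pi^*(d\omega_\mu)=\langle d(\pi^*\mu)\wedge\vartheta\rangle+\langle\pi^*\mu,d\vartheta\rangle.$$
Evaluate this on the pair $(\partial',\partial)$. The left hand side vanishes, because $d\omega_\mu$ is regular at $z_0$ and $d\pi(\partial)=0$. The contractions of $\vartheta$ and $d\vartheta$ with $\partial'$ are zero, because these forms come from $N$. What remains is the equation
$$0=\frac{d}{dt}\Big|_{t=0}\langle\mu(x(t)),e_{-\delta_0}\rangle.$$
Hence $\ord\langle\mu,e_{-\delta_0}\rangle\geq2$.
\end{proof}

\subsection{Upper bounds}

The next lemma is the only place where we need more about $\phi$ than $d\phi=0$.

\begin{lemma}\label{lem:frob}
For any $\delta\in I$ we have $q\cdot a(\delta)\leq c(\psi(\delta))$.
\end{lemma}

\begin{proof}
Choose a basis $(f_i)$ of $\fl$ consisting of the root vectors and a basis of the Lie algebra of $T$. Let $(f_i')$ be the basis of $\fm$ which corresponds to it under $L^{(q)}\cong M$. If $f_i=e_{-\delta}$, then $f_i'$ is a non-zero multiple of $e_{-\psi(\delta)}$. If $f_i\in\fp'$, then $f_i'\in\fp_{\psi(K)}$. Writing $\Ad(h)f_i=\sum_jm_{ji}f_j$ with $m_{ji}\in F$, we have $\Ad(\phi(h))f_i'=\sum_jm_{ji}^qf_j'$.

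Since $R$ is the local ring of a smooth point and $k$ is perfect, $R$ has a finite basis $(r_\nu)$ over $R^q$. This is also a basis of $F$ over $F^q$. Given $\eta\in\CH$, we can therefore define elements $\mu_\nu\in\fl^*\otimes R$ by
$$\langle\eta,f_j'\rangle=\sum_\nu r_\nu\langle\mu_\nu,f_j\rangle^q\qquad\text{for all }j.$$
For $f_i\in\fp'$ we obtain
$$0=\langle\eta,\Ad(\phi(h))f_i'\rangle=\sum_\nu r_\nu\langle\mu_\nu,\Ad(h)f_i\rangle^q,$$
so every summand vanishes. Thus all $\mu_\nu$ lie in $\CM$. The defining equation for $f_j=e_{-\delta}$ now shows that $\ord\langle\eta,e_{-\psi(\delta)}\rangle\geq q\cdot a(\delta)$.
\end{proof}

In part (a) of the following lemma we take the limit of tangent spaces along a root curve, as one does for the Peterson translate of a Schubert variety (see \cite{CK}).

\begin{lemma}\label{lem:upper}
Let $\alpha\in\Delta$.
\begin{itemize}
\item[(a)] If $w\alpha\in\Phi^+\setminus\Phi_I$, then $c(\alpha)\leq2$.
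\item[(b)] If $\delta:=w\alpha\in I\setminus K$, then $c(\alpha)\leq a(\delta)+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\neq0$ and abbreviate $x:=x(t)$. The tangent space $T_xZ=T_xG^w$ contains $x\fb$, because $xB\subset G^w$. It also contains $\fp x$, by the action of $E_\CZ$ and since $d\phi=0$. The sum of these two spaces has dimension $\dim P+\ell(w)$, so it is all of $T_xZ$. With \eqref{eq:curve} we deduce that
$$x^{-1}T_xZ=\Ad\bigl(u_\gamma(t^{-1})b\bigr)^{-1}\mathfrak{s},\qquad\text{where}\quad\mathfrak{s}:=\Ad(n_w)^{-1}\fp+\fb.$$

Let $e^*\in\fg^*$ be the coefficient of $e_{-\alpha}$ in the root space decomposition. Under the assumption of (a) it vanishes on $\mathfrak{s}$. Therefore
$$\eta_0:=t^2\cdot e^*\circ\Ad\bigl(u_\gamma(t^{-1})b\bigr)$$
annihilates $x^{-1}T_xZ$ for all $t\neq0$. The coefficient of $t^{-i}$ in $\Ad(u_\gamma(t^{-1}))$ raises weights by $i\gamma$, so its composite with $e^*$ is zero unless $\alpha+i\gamma$ is a root. By Lemmas \ref{lem:roots}~(b) and \ref{lem:setup}~(b) it follows that $\eta_0$ is a polynomial in $t$. The pullback of $\CN$ to the local ring $\CO$ of the curve at $t=0$ is a direct summand of $\fg^*\otimes\CO$. It contains $\eta_0$ after inverting $t$, and hence it contains $\eta_0$. Since $\alpha$ is simple, $\langle\eta_0,e_{-\alpha}\rangle$ is a non-zero constant times $t^2$. Consequently some $\eta\in\CN\subset\CH$ satisfies $\ord\langle\eta,e_{-\alpha}\rangle\leq2$, proving (a).

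For (b) set $m:=-\langle\alpha,\gamma^\vee\rangle$, so that $m\leq2$ by Lemma \ref{lem:roots}~(b). As both $\alpha$ and $\delta$ are simple, there are constants $\lambda_1,\lambda_2\in k^\times$ such that
$$\Ad(b_2(t))e_{-\alpha}\equiv\lambda_2t^me_{-\alpha}\qquad\text{and}\qquad\Ad(b_1(t)n_w)e_{-\alpha}\equiv\lambda_1e_{-\delta}\qquad\text{modulo }\fb.$$
With $\lambda:=\lambda_1\lambda_2$ this gives $xe_{-\alpha}=\lambda t^me_{-\delta}x+\zeta$ for some $\zeta\in\fb x+x\fb\subset T_xY$. By \eqref{eq:diff} this means that $xe_{-\alpha}$ is the image under $d\pi$ of the tangent vector $(\lambda t^me_{-\delta},\zeta)$ at $(1,x)$. Now take any $\mu\in\CM$ and any lift $\eta\in\fg^*\otimes R$ of $\omega_\mu$. Then $\eta\in\CH$ by Lemma \ref{lem:forms}, and \eqref{eq:omega} yields
$$\langle\eta(x(t)),e_{-\alpha}\rangle=\lambda t^m\langle\mu(x(t)),e_{-\delta}\rangle$$
for almost all $t$. Hence $c(\alpha)\leq a(\delta)+m$, which proves (b).
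\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $\delta_0,\ldots,\delta_n$ be the sequence from Lemma \ref{lem:chain} which starts with the root $\delta_0$ of Lemma \ref{lem:setup}. Lemmas \ref{lem:frob} and \ref{lem:upper} give
$$q\cdot a(\delta_n)\leq2\qquad\text{and}\qquad q\cdot a(\delta_i)\leq a(\delta_{i+1})+2\quad\text{for }0\leq i<n.$$
Since $q\geq2$, descending induction shows that all $a(\delta_i)$ are integers $\leq1$. For $i=0$ this contradicts Lemma \ref{lem:lower}.
\end{proof}


\section{The smooth locus}\label{Smooth}

\begin{theorem}\label{thm:main}
For $w'\in\IW$ with $w'\preccurlyeq w$, the variety $Z$ is smooth along $G^{w'}$ if and only if conditions (a), (b) and (c) of Theorem \ref{1Main} hold.
\end{theorem}

\begin{proof}
Since $G^{w'}$ is the orbit of $\dot w'$, it suffices to consider this point. If $Z$ is smooth at $\dot w'$, then (a) and (b) hold by Theorems \ref{thm:key} and \ref{thm:local}. On the other hand, whenever (a) and (b) hold, Theorem \ref{thm:local} shows that $Z$ is smooth at $\dot w'$ if and only if $\Sigma$ is.
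\end{proof}

\begin{corollary}\label{cor:indep}
The set of $w'\in\IW$ for which $G^{w'}$ lies in the singular locus of $\overline{G^w}$ depends only on $w$, the based root system of $G$, and the bijection $\psi\colon I\to J$.
\end{corollary}

\begin{proof}
This is clear for conditions (a) and (b). For (c) it is well known; we recall the argument behind the criterion in \cite{Kum} and \cite{Bri}. Let $A$ be the coordinate ring of the standard $T$-stable affine neighborhood of the fixed point $w'$ in $P\backslash\Sigma$. Its non-zero weights lie in an open half space, and its formal character is independent of $k$ by the Demazure character formula (\cite{BK}, Section 3.3). The $T$-stable curves through $w'$ are coordinate axes, and the Bruhat order determines which ones occur. Let $x_1,\ldots,x_n\in A$ be the corresponding root coordinates, with weights $\chi_1,\ldots,\chi_n$. Their common zero locus contains no $T$-stable curve and is therefore a point, so $A$ is finite over the subalgebra that they generate. It follows that $w'$ is a smooth point if and only if $n=\ell(w)$ and the character of $A$ is $\prod_i(1-e^{\chi_i})^{-1}$. This condition does not involve $k$.
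\end{proof}

In codimension one we obtain a closed form of the criterion from \cite{KLR} and \cite{KL}:

\begin{corollary}
If $w'\preccurlyeq w$ and $\ell(w')=\ell(w)-1$, then $\overline{G^w}$ is smooth along $G^{w'}$ if and only if condition (a) of Theorem \ref{1Main} holds.
\end{corollary}

\begin{proof}
An inequality $s_\delta w'\leq w$ with $\delta\in I$ would be an equality for reasons of length, contradicting $w\in\IW$. So (b) always holds. Given (a), condition (c) follows from the normality of $\Sigma$.
\end{proof}

At the other extreme we can consider the closed stratum $G^1$. The assumption of the next corollary is satisfied for Siegel modular varieties, for instance.

\begin{corollary}
Assume that $I=J$. Then $\overline{G^w}$ is smooth if and only if $\Sigma_w$ is smooth and stable under right multiplication by $Q$, and in that case $\overline{G^w}=\Sigma_w$.
\end{corollary}

\begin{proof}
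If $\Sigma$ is stable under $Q$, it contains $Z=L*X_w$, and the two are equal for dimension reasons. It therefore suffices to show that smoothness of $Z$ implies this stability. The longest element $y$ of $W_I$ satisfies $y\psi(y)^{-1}=1\leq w$. Thus condition (a) for $w'=1$ forces $K=I$, and then $\Sigma=Y$ is stable under $Q$ by Lemma \ref{lem:Y}.
\end{proof}


\section{Normality and the comparison with characteristic zero}\label{Examples}

Let $G=\GL_{2n}$ with the upper triangular Borel subgroup, the simple roots $\alpha_i$ and the simple reflections $s_i$. Let $P=Q$ be the standard parabolic with two blocks of size $n$, and set
$$\phi(\diag(a,d)):=\diag(d^{(q)},a^{(q)}),$$
where $(\ )^{(q)}$ raises all entries to the $q$-th power. Here $q>1$ is a power of the characteristic $p$, or else $k=\mathbb{C}$ and $q=1$. Right translation by the matrix which interchanges the two blocks identifies this zip datum with the one in Theorem \ref{1Examples}. The isomorphism $\psi$ interchanges $s_i$ and $s_{n+i}$ for $1\leq i<n$.

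For $g\in G$ let $A$ and $D$ denote the upper left and the lower right block, and $C$ the lower left block. The action of $\diag(a,d)$ by $*$ changes these to
\begin{equation}\label{eq:blocks}
aA\,(d^{(q)})^{-1},\qquad dD\,(a^{(q)})^{-1},\qquad dC\,(d^{(q)})^{-1}.
\end{equation}
The subgroup $P$ is defined by $C=0$. We write $E_{ij}$ for the matrix units.

\begin{proposition}\label{prop:GL4}
Let $n=2$, $q>1$ and $w=s_2s_3$. Then $\overline{G^w}$ is normal if and only if $q=2$.
\end{proposition}

\begin{proof}
We have $w\psi(\alpha_1)=w\alpha_3<0$ and $w\psi(\alpha_3)=w\alpha_1=\alpha_1+\alpha_2$, so $I(w)=\{\alpha_1\}$. Thus $Y=X_{s_1s_2s_3}$, which is the set of $g\in G$ with $g_{ij}=0$ for $i\geq j+2$. In other words it is defined by $C\in kE_{12}$. If $d$ has first column $\binom{x}{y}$, then $dE_{12}(d^{(q)})^{-1}$ is a non-zero multiple of
$$\begin{pmatrix}-xy^q&x^{q+1}\\-y^{q+1}&x^qy\end{pmatrix}.$$
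By Lemma \ref{lem:Y} and \eqref{eq:blocks}, the variety $\overline{G^w}$ is therefore the preimage under the smooth morphism $g\mapsto C$ of the cone
$$\Spec k[x^{q+1},x^qy,xy^q,y^{q+1}],$$
and it surjects onto this cone. The normalization of this ring is generated by all $q+2$ monomials of degree $q+1$. Hence the ring is normal if and only if $q=2$.
\end{proof}

\begin{proposition}\label{prop:GL6}
Let $n=3$, $w=s_3s_4s_5$ and $w'=s_3s_2$. Then $G^{w'}$ is a stratum of codimension one in $\overline{G^w}$.
\begin{itemize}
\item[(a)] If $q>1$, then $\overline{G^w}$ is not normal along $G^{w'}$.
\item[(b)] If $k=\mathbb{C}$ and $q=1$, then $\overline{G^w}$ is smooth along $G^{w'}$.
\end{itemize}
\end{proposition}

\begin{proof}
Both elements lie in $\IW$, and $s_5w'\psi(s_5)^{-1}=s_3s_5\leq w$. By the closure relation (\cite{PWZ}, Theorem 6.2) this proves the first assertion. However, we have $w'\not\leq w$. So for $q>1$ Theorem \ref{1Main} shows that $\overline{G^w}$ is singular along the divisor $G^{w'}$, which implies (a).

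Let $q=1$. Any $g\in X_w$ satisfies $g_{21}=0$ and $g_{ij}=0$ for $i\geq j+2$. Thus $C\in kE_{13}$ and $\tr(CDA)=C_{13}D_{31}A_{11}=0$. By \eqref{eq:blocks} the action of $L$ conjugates $C$ and $DA$ simultaneously. Hence $\overline{G^w}\setminus P=(L*X_w)\setminus P$ is a closed subset of
$$Z':=\{g\in G\mid\operatorname{rank}C=1,\ \tr C=0,\ \tr(CDA)=0\}.$$
The matrices $C$ of rank one and trace zero form a smooth variety of dimension $4$. Write such a matrix as a product $u\lambda$ of a column $u$ and a row $\lambda$ with $\lambda u=0$. Then $Cu=0$, and since $g$ is invertible, we have $Au\neq0$. Therefore $\tr(CDA)=\lambda DAu$ is a non-zero linear form in $D$. It follows that $Z'$ is smooth of pure dimension $30=\dim P+\ell(w)$. So $\overline{G^w}\setminus P$ is a connected component of $Z'$ and hence smooth. As $G^{w'}\subset P\dot s_3P$ does not meet $P$, this proves (b).
\end{proof}


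\end{document}
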